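# The Three-Terminal Interactive Lossy Source Coding Problem Has No Constant-Factor Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that no algorithm determines the rate-distortion region of three-terminal interactive lossy source coding, even up to a constant factor. From a Turing machine and a number $C$ we compute a finite memoryless source with a single distortion constraint. If the machine halts, one round and one bit per letter from each node give zero distortion. If it does not halt, a sum rate of at least $C$ is necessary with any number of rounds, even at a prescribed distortion arbitrarily close to $1/2$. As a consequence, every computable inner bound and every computable outer bound is loose by an unbounded factor. This contrasts with Kaspi's exact solution for two terminals. The converse combines the polynomial Freiman–Ruzsa theorem, the undecidability of subgroup tests, and a new bound on the cost of evaluating a random function on many overlapping affine images of a source block.

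## I. Introduction

### A. Motivation and related works

Terminals that observe correlated data can often save rate by exchanging several messages. For two terminals these savings are well understood. Building on Slepian and Wolf [1] and Wyner and Ziv [2], Kaspi [3] found the rate-distortion region for every number of rounds. Ma and Ishwar [4] treated function computation. In computer science the corresponding quantity is information complexity. It equals amortized communication [5], and it can be computed to any accuracy even when the number of rounds is unlimited [6].

Rey Vega, Piantanida and Hero [7] posed the problem for three terminals that communicate by broadcast. They derived an inner bound from common and private descriptions and proved it optimal in five special settings. The general region was left open.

When an exact solution is out of reach, one usually looks for an approximate one. Examples are the rate-loss bounds of Zamir [8] and the constant-gap theorem for Gaussian relay networks [9]. This approach has gained importance with the discovery that exact solutions may not exist. Solvability of network coding is undecidable [10], and several channel capacities are uncomputable, even up to an additive error [11], [12]. Such results leave room for a formula that is always correct within a constant factor. Whether interactive source coding has such a formula beyond two terminals is the question settled here.

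### B. Main contributions

**Inapproximability.** We work in the model of [7] with one active distortion constraint. Theorem 1 shows that, for every $C>3$, it is undecidable whether sum rate $3$ suffices in one round or sum rate $C$ is necessary with unlimited interaction. The source may be taken strictly positive.

**Inner and outer bounds.** No algorithm approximates the minimum sum rate within any factor, or within any prescribed function (Theorem 2). Every effective method of proving converses fails by an unbounded factor (Theorem 3). So does every inner bound with computably bounded auxiliary alphabets (Theorem 4).

**Method.** We start from the subgroup tests of Bowen, Chapman, Lubotzky and Vidick [13], [14], which were applied to a capacity problem in [12]. The direct part uses the linear coding idea of Körner and Marton [15]. The converse has three steps.

1. The polynomial Freiman–Ruzsa theorem [16] turns an arbitrary interactive code into an affine one. Related uses of Freiman-type theorems appear in [17], [18].
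2. An affine code of low rate can use only a few distinct local patterns (Theorem 5). This is the main new ingredient. Its proof uses an inequality in the style of Talagrand [19] and the Cauchy–Schwarz method of [20], [21].
3. A counting argument modeled on Morse and Hedlund [22] builds a finite group action from these patterns.

Section II defines the problem and Section III states the main theorem. Section IV compares it with known cases, and Section V derives its consequences. Sections VI and VII discuss its limits and conclude. The proof of Theorem 1 occupies the appendices.

*Notation.* Logarithms are binary, $H_2$ is the binary entropy, $|\mathcal A|$ is cardinality, and $[n]=\{1,\dots,n\}$. Vector spaces are finite-dimensional over $\mathbb F_2$, with standard bilinear form $\langle\cdot,\cdot\rangle$. The density of a subset is its probability under the uniform distribution. We write $S_p$ for a random subset that contains each element of a given ground set independently with probability $p$.

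## II. Problem formulation

Node $i\in\{1,2,3\}$ observes $X_i^n$, where the triples $(X_1,X_2,X_3)$ are drawn independently from a pmf on finite alphabets.

**Definition 1 ($K$-round code).** In each of $K$ rounds, nodes 1, 2 and 3 in turn broadcast an index from a fixed finite set. Each index is a function of the sender's sequence and of all earlier indices. The list of all indices is the transcript $\Pi$. The rate of a node is $1/n$ times the logarithm of the product of the sizes of its index sets. Node 1 forms a reconstruction $\hat X_{12}^n$ of $X_2^n$ from $(X_1^n,\Pi)$.

In [7] every node reconstructs both other sources. We make five of the six constraints vacuous, so our results apply to that model as well.

**Definition 2 (Achievability and sum rate).** An *instance* consists of a rational pmf and a distortion measure $d_2:\mathcal X_2\times\hat{\mathcal X}_2\to\{0,1\}$ with $\hat{\mathcal X}_2$ finite. A triple $(R_1,R_2,R_3)$ is $(D,K)$-achievable if, for every $\varepsilon>0$ and all large $n$, some $K$-round code has rates at most $R_i+\varepsilon$ and expected per-letter distortion at most $D+\varepsilon$. Let $R_K(D)$ be the infimum of the sum rate over these triples, and let $R_\infty(D)=\inf_K R_K(D)$. In this notation the subscript counts rounds.

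*Remark 1.* For every value $\pi$ of the transcript there are $\{0,1\}$-valued functions $f_1,f_2,f_3$ such that
$$\mathbb 1\{\Pi=\pi\}=f_1(X_1^n)\,f_2(X_2^n)\,f_3(X_3^n).\tag{1}$$
Here $f_i$ indicates that node $i$, on hearing the earlier indices of $\pi$, would always send the index that $\pi$ prescribes.

## III. Inapproximability of the Rate-Distortion Region

### A. Subgroup tests

Let $\Gamma$ be the free group on a finite set $\mathcal S$. Denote its identity by $e$ and the set of words of length at most $j$ by $B_j$. A *test* consists of $\mathcal S$, a finite set $\mathcal U\subset\Gamma$, and a family $\mathcal A$ of subsets of $\mathcal U$. If $\Gamma$ acts on the right on a nonempty finite set $\Omega$, a point $\omega$ is *accepted* when
$$\{u\in\mathcal U:\ \omega u=\omega\}\in\mathcal A .$$

**Lemma 1 ([13, Sections 6–7], [14, Theorem 2.31]).** From a Turing machine one can compute a test and a rational $\delta\in(0,1)$ with the following properties. If the machine halts, some finite action has all its points accepted. Otherwise, in every finite action at least a fraction $\delta$ of the points are not accepted.

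In [13] a test is a probability distribution on finitely many conditions of this kind. We have taken the conjunction of those with positive probability, which preserves both assertions.

### B. The source and the distortion measure

Given a test, fix integers $r,q\ge1$ with $\mathcal U\subseteq B_r$ and $2^q>2|\mathcal U|$. The instance also depends on integers $L\ge r$ and $k$ and on a function $\varphi$, all chosen in Appendix C. Put $m=|B_L|$ and $\Sigma=\mathbb F_2^q\times\mathbb F_2^k$. The two components of a symbol of $\Sigma$ are its *color* and its *data*.

A *picture* is a map $P:B_{2L}\to\Sigma$. For $w\in B_L$ and $0\le j\le L$, its *pattern* of radius $j$ at $w$ is
$$P[w,j]:B_j\to\Sigma,\qquad w'\mapsto P(ww').$$
Patterns of radius $L$ are called *windows*. They belong to $\mathbb W=\mathbb F_2^{m(q+k)}$, and $\varphi$ is a function from $\mathbb W$ to $\mathbb F_2$. Define
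$$\mathcal U_P(w)=\{u\in\mathcal U:\ P(wu)\text{ and }P(w)\text{ have the same color}\}.$$

A *certificate* is a pair $a=(P,h)$ with $h:B_L\to\mathbb F_2$. We regard it as a vector in $\mathbb F_2^d$, where $d=(q+k)|B_{2L}|+m$. Its *root* is the data of $P(e)$. It is *legal* if, for every $w\in B_L$:

- (L1) $\mathcal U_P(w)\in\mathcal A$;
- (L2) $P[wu,L]=P[w,L]$ whenever $u\in\mathcal U_P(w)$ and $wu\in B_L$;
- (L3) $h(w)=\varphi(P[w,L])$.

Let $X,Y\in\mathbb F_2^k$, $V\in\mathbb F_2^d$ and a table $\Psi:\mathbb F_2^k\to\mathbb F_2^k$ be independent and uniform. The sources are
$$X_1=(X,\Psi(X)),\qquad X_2=(Y,V,\Psi),\qquad X_3=(X+Y,V).\tag{2}$$
A reconstruction letter is a triple $(a,\beta,\tau)\in\mathbb F_2^d\times\mathbb F_2\times\mathbb F_2^k$. The distortion $d_2\big((y,v,\psi),(a,\beta,\tau)\big)$ is zero if
$$a\text{ is legal},\qquad \beta=\langle v,a\rangle,\qquad \tau=\psi(\mathrm{root}(a)),\tag{3}$$
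and is one otherwise.

### C. Main result

The idea behind the construction is as follows. The table $\Psi$ forces node 1 to use its own $X$ as the root. It then needs only the bit $\langle V,a\rangle$. Nodes 2 and 3 hold additive shares of $X^n$, so they can supply this bit cheaply if $a$ is a known affine function of $X^n$.

The obstacle is (L3), which places $m$ nonlinear bits in every certificate. Node 1 must announce these bits. It can reduce their cost by filling each picture with the data of other letters, so that different letters use the same windows. An action with all points accepted allows every window to serve $m$ letters. The converse shows that without such an action the number of distinct windows per letter grows exponentially in $L$, and that each distinct window has to be paid for.

**Theorem 1 (Inapproximability).** There is an algorithm that takes a Turing machine, a positive integer $C$ and a rational $D\in[0,1/2)$, and outputs an instance such that:

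1. if the machine halts, the rate triple $(1,1,1)$ is achievable with one round and zero distortion;
2. if the machine does not halt, $R_\infty(D)\ge C$.

The proof is in Appendix C. It uses the lemmas of Appendix A and the theorem of Appendix B.

*Remark 2.* The converse uses only (1) and the number of possible transcripts. It therefore holds for every speaking order, and also when the number of rounds grows with $n$.

*Remark 3.* For $D>0$ the pmf may be taken strictly positive, with assertion 1) holding at distortion $D$. Apply the theorem at a rational $D'\in(D,1/2)$. Then replace each source triple, with probability $\epsilon=\min\{D'-D,\ D/|B_{2L}|\}$, by a uniform element of $\mathcal X_1\times\mathcal X_2\times\mathcal X_3$.

The code of Appendix C errs at a letter only if one of at most $|B_{2L}|$ letters was replaced, so its distortion is at most $D$. Conversely, nodes holding the original source can carry out the replacement with common randomness, at a cost of at most $\epsilon$ in distortion. That randomness can then be fixed.

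## IV. Known Cases and Related Work

*1) Two terminals [3]–[6].* With two terminals there is a single-letter region for every $K$. In this sense the number of terminals in Theorem 1 is the smallest possible.

*2) Solved three-terminal settings [7], [23].* These rely on a Markov chain among the sources or on lossless reconstruction of a source. The instance (2)–(3) has neither feature.

*3) One encoder and two decoders [24].* The Heegard–Berger rate lies between the maximum and the sum of two Wyner–Ziv rates. It is thus known within a factor of two, however hard its exact value may be. An analogue of Theorem 1 is false for this problem.

*4) Additive uncomputability [11], [12].* Wydaeghe [11] showed that the capacity of Gaussian relay networks cannot be approximated within an additive error of smaller order than the number of nodes. As reported there, Peng ruled out approximation within one bit for the relay channel and the one-sided interference channel. An additive gap does not by itself give a large ratio, since placing copies of a problem in parallel scales the rates in both cases.

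*5) Parallel repetition [25].* Feige and Verbitsky constructed games in which the answer in one repetition carries the questions of the others and is checked by a random predicate. Our pictures and the function $\varphi$ adapt this idea.

## V. New Results on Inner and Outer Bounds

Fix a rational $D\in[0,1/2)$ throughout this section.

### A. Approximation algorithms

**Theorem 2.** Let $K\in\{1,2,\dots,\infty\}$ and let $F:[0,\infty)\to[0,\infty)$ be nondecreasing. No algorithm returns, for every instance with finite $R_K(D)$, a rational $\hat R\ge0$ such that
$$\hat R\le F(R_K(D))\qquad\text{and}\qquad R_K(D)\le F(\hat R).$$

The choice $F(x)=cx+c$ rules out approximation within any constant factor, even with an additive allowance.

*Proof.* Take integers $u\ge F(3)$ and $C>F(u)$, and apply Theorem 1. If the machine halts, then $R_K(D)\le3$, so $\hat R\le u$. Otherwise $R_K(D)\ge C$.

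In the second case $R_K(D)$ may be infinite, because legal certificates need not exist. Their existence for every root is decidable, and it holds when the machine halts, by the direct part in Appendix C. If it fails, we conclude that the machine does not halt. If it holds, $R_K(D)$ is finite, since node 2 can send its source. Then $F(\hat R)\ge C>F(u)$, so $\hat R>u$. The algorithm would therefore decide the halting problem. ∎

### B. Outer bounds

**Theorem 3.** Suppose an algorithm enumerates true statements of the form "this instance has $R_\infty(D)\ge u$", with $u$ rational. Then for every $C$ there is an instance with $R_\infty(D)\ge C$ for which no statement with $u>3$ is ever listed.

*Proof.* Otherwise, a statement with $u>3$ about the instance of Theorem 1 would be listed exactly when the machine does not halt. The non-halting machines would then be enumerable, which they are not. ∎

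*Remark 4.* The list may contain all converses derivable from any enumerable family of valid information inequalities. It may even contain all converses provable in a sound, effectively axiomatized theory.

### C. Inner bounds

**Theorem 4.** Let $\bar R\ge R_\infty(D)$ be an upper bound defined for every instance. Suppose that the true statements "this instance has $\bar R>u$", with $u$ rational, can be enumerated. Then for every $C$ there is an instance on which sum rate $3$ is achievable in one round while $\bar R>C$.

*Proof.* Apply Theorem 1 with $C+1$ in place of $C$. If the claim failed, $\bar R>C$ would hold exactly for the non-halting machines, which would again be enumerable. ∎

*Remark 5.* The hypothesis holds for any minimization over pmfs on alphabets of computably bounded size, subject to finitely many non-strict linear inequalities among rates, entropies and expected distortions. Indeed, if the minimum exceeds $u$, compactness provides a finite grid that certifies this. In particular, the hypothesis holds for the inner bound of [7] under any computable limit on the rounds and on the auxiliary alphabets.

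It also holds for the best sum rate among codes of computably bounded length. Hence no computable blocklength suffices to come within a constant factor of the optimum.

## VI. Discussion

Theorem 1 concerns the general problem. Its alphabets are very large and its distortion measure is built for the purpose. It says nothing about a particular source under Hamming or quadratic distortion. It does show that any approximation guarantee must depend on the alphabets or on structural assumptions.

The proof uses two features of the model. First, node 1 speaks before it reconstructs. Second, many reconstruction letters are acceptable for the same source letter. We do not know whether a constant-factor approximation exists when the decoder is silent, or when it must output one prescribed Boolean function of the three sources.

## VII. Summary

With three terminals and one distortion constraint, it is undecidable whether the minimum sum rate is at most three bits or exceeds any given constant. Limiting the interaction to one round does not change this, and neither does allowing arbitrarily many rounds. Kaspi's theorem therefore has no computable extension to three terminals, even an approximate one.

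## Appendix A. Auxiliary results

We use two results from additive combinatorics. Let $A$ be a nonempty subset of a vector space and let $M\ge2$.

- *Balog–Szemerédi–Gowers* [26, Section 2.5]. If at least $|A|^3/M$ quadruples from $A$ sum to zero, then some $A'\subseteq A$ satisfies $|A'|\ge M^{-O(1)}|A|$ and $|A'+A'|\le M^{O(1)}|A'|$.
- *Polynomial Freiman–Ruzsa* [16, Theorem 1.2]. If $|A+A|\le M|A|$, then $A$ is covered by at most $2M^{12}$ cosets of a subspace of size at most $|A|$.

**Lemma 2 (Linearization).** There is an absolute integer $c_0$ with the following property. Let $G,G'$ be coordinate spaces over $\mathbb F_2$ and let $a:G\to G'$. Let $f,f_2,f_3$ take values in $[-1,1]$. Suppose that, for independent uniform $x,y\in G$ and $v\in G'$,
$$\mathbb E\big[f(x)(-1)^{\langle v,a(x)\rangle}f_2(y,v)f_3(x+y,v)\big]\ge2^{-u},\qquad u\ge1 .$$
Then there is an affine map $T:G\to G'$ such that $\{x:f(x)\ne0,\ a(x)=T(x)\}$ has density at least $2^{-c_0u}$.

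*Proof.* Put $F_v(x)=f(x)(-1)^{\langle v,a(x)\rangle}$. Then
$$2^{-4u}\overset{(a)}{\le}\Big(\mathbb E_v\max_\xi|\hat F_v(\xi)|\Big)^4\overset{(b)}{\le}\mathbb E_v\sum_\xi\hat F_v(\xi)^4\overset{(c)}{=}\mathop{\mathbb E}_{x_1+\dots+x_4=0}\Big[\prod_{j=1}^4f(x_j)\,\mathbb 1\Big\{\sum_{j=1}^4a(x_j)=0\Big\}\Big],$$
where

- step (a) expands the average over $x,y$ as $\sum_\xi\hat F_v\hat f_2\hat f_3$ and applies Cauchy–Schwarz and Parseval;
- step (b) is Jensen's inequality;
- step (c) expands the fourth power and averages over $v$.

So the graph $A=\{(x,a(x)):f(x)\neq0\}$ has at least $2^{-4u}|G|^3$ quadruples that sum to zero. In particular, $2^{-4u/3}|G|\le|A|\le|G|$.

The two quoted theorems give a subspace $H$ with $|H|\le|G|$, one of whose cosets contains $2^{-O(u)}|G|$ points of $A$. These points have distinct first coordinates. Hence the projection $H\to G$ has a kernel of size $2^{O(u)}$. The coset is a union of that many graphs of affine maps, each defined on an affine subspace of $G$. One of these graphs contains $2^{-O(u)}|G|$ points of $A$. Extend its map affinely to $G$. ∎

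The next lemma is a one-sided version of the inequalities in [19].

**Lemma 3 (Deletion).** Let $\mathcal D$ be a nonempty family of subsets of a finite set, closed under taking subsets. Put $\mathrm{dist}(S,\mathcal D)=\min\{|Y|:S\setminus Y\in\mathcal D\}$. For $0<p<1/2$,
$$\mathbb E\big[2^{\mathrm{dist}(S_p,\mathcal D)}\big]\ \Pr\{S_{2p}\in\mathcal D\}\le1 .$$

*Proof.* We use induction on the ground set, the empty case being trivial. Single out an element $t$. On the remaining elements define $\mathcal D_0=\{S:S\in\mathcal D\}$ and $\mathcal D_1=\{S:S\cup\{t\}\in\mathcal D\}\subseteq\mathcal D_0$. Let $u\in[0,1]$ be the ratio of the probability of $\mathcal D_1$ to that of $\mathcal D_0$, under parameter $2p$.

For $S\not\ni t$, the distance of $S$ from $\mathcal D$ is $\mathrm{dist}(S,\mathcal D_0)$. The distance of $S\cup\{t\}$ is at most $\min\{\mathrm{dist}(S,\mathcal D_1),\,1+\mathrm{dist}(S,\mathcal D_0)\}$. By induction, the product in the lemma is at most
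$$\big[1-p+p\min\{2,1/u\}\big]\big[1-2p(1-u)\big].$$
Since $\min\{2,1/u\}\le1+2(1-u)$, this is at most $1-4p^2(1-u)^2\le1$. ∎

For a real function $F$ of $N\ge2$ variables $\xi=(\xi_1,\dots,\xi_N)$ ranging over finite sets, the box norm is defined by
$$\|F\|_\square^{2^N}=\mathbb E_{\xi^0,\xi^1}\prod_{\alpha\in\{0,1\}^N}F(\xi^\alpha),\qquad \xi^\alpha=(\xi_1^{\alpha_1},\dots,\xi_N^{\alpha_N}).$$
It is multiplicative over products of functions of independent copies of $\xi$. The following standard bound comes from $N$ applications of Cauchy–Schwarz.

**Lemma 4 ([20], [21, Appendix B]).** If $|\Phi_c|\le1$ and $\Phi_c$ does not depend on $\xi_c$, for each $c\in[N]$, then $|\mathbb E[F\prod_c\Phi_c]|\le\|F\|_\square$.

## Appendix B. The cost of distinct windows

Write $x=(x_1,\dots,x_n)\in(\mathbb F_2^k)^n$. In this appendix a *window of letter $i$* is an index $t=(i,w)\in\mathcal T=[n]\times[m]$.

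**Theorem 5.** From positive integers $m,q,C_1,k_0$ one can compute $k\ge k_0$ and a function $\varphi:\mathbb W\to\mathbb F_2$, where $\mathbb W=\mathbb F_2^{m(q+k)}$, with the following property.

Let $n\ge2$. For each $t=(i,w)\in\mathcal T$, let $T_t:\mathbb F_2^{kn}\to\mathbb W$ and $h_t:\mathbb F_2^{kn}\to\mathbb F_2$ be affine, and suppose that $k$ of the output coordinates of $T_t$ equal $x_i$. Let $E_0$ be a set of density at least $2^{-C_1n}$ such that
$$\varphi(T_tx)=h_t(x)\qquad\text{for all }t\in\mathcal T,\ x\in E_0 .$$
Then there is $E_1\subseteq E_0$, of density at least $2^{-kn/4}$, on which the maps $T_t$ restrict to at most $(8C_1+19)n$ distinct functions.

It is essential that the final bound does not depend on $m$. The proof uses the constants
$$N=128m^3,\qquad b=N^2,\qquad s=\lceil\log(4mb^2)\rceil,\qquad \Lambda=ms+C_1+2,$$
$$\zeta=\frac{1}{2m(b^2+1)b^b},\qquad \eta=2^{-\Lambda/\zeta}.$$
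None of them depends on $k$ or $n$. We require $k\ge\max\{k_0,\,q,\,4(C_1+1+mb^2)\}$ and put $\kappa=\lfloor k/(2N)\rfloor$.

### A. Choice of $\varphi$

**Lemma 5.** For all large $k$ there is a function $\varphi$ with the following property. Let $g:\mathbb W\to\mathbb F_2^s$ be linear. Let $A_j:(\mathbb F_2^\kappa)^N\to\mathbb W$ be at most $b$ affine maps, with $A_1$ injective. Let $\sigma_j\in\mathbb F_2^s$ and $\epsilon_j\in\{0,1\}$ satisfy $\epsilon_1=1$, and $\sigma_j\ne\sigma_1$ whenever $j>1$ and $\epsilon_j=1$. Then the function
$$F(\xi)=\prod_j\mathbb 1\{g(A_j\xi)=\sigma_j\}\,(-1)^{\epsilon_j\varphi(A_j\xi)}$$
has $\|F\|_\square\le\eta$.

*Proof.* Choose $\varphi$ uniformly at random. Fix $g$, the triples $(A_j,\sigma_j,\epsilon_j)$ and $\xi^0$, and consider the average over $\xi^1$ in the definition of the box norm. Call $\xi^1$ *generic* if $\xi^1_c\ne\xi^0_c$ for all $c$. The other values contribute at most $N2^{-\kappa}$, which is below $\eta^{2^N}/2$ for large $k$.

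Let $\mathcal P$ be the set of points $A_1\xi^1$ with $\xi^1$ generic and $g(A_1\xi^1)=\sigma_1$. Consider a nonzero term with $\xi^1$ generic. Exactly one of its sign factors evaluates $\varphi$ on $\mathcal P$, namely $(-1)^{\varphi(A_1\xi^1)}$. The other points $A_1\xi^\alpha$ avoid $\mathcal P$ because $A_1$ is injective. The points with $j>1$ and $\epsilon_j=1$ avoid it because their image under $g$ is not $\sigma_1$.

Given $\varphi$ outside $\mathcal P$, the nonzero generic terms are thus independent uniform signs. By Hoeffding's inequality, they contribute more than $\eta^{2^N}/2$ with probability at most $\exp(-\eta^{2^{N+1}}2^{N\kappa}/8)$. There are $2^{O(k^2)}$ choices of the fixed data, and $N\kappa\ge k/2-N$. A union bound completes the proof. ∎

The property in Lemma 5 is a finite condition, so $k$ and $\varphi$ can be found by search. We fix them.

### B. Bounded neighborhoods

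Let $U_t$ be the space of linear forms spanned by the linear parts of the coordinates of $T_t$. Then $\dim U_t\le2mk$. Let $O_i$ be the span of the $k$ coordinates of $x_i$. A set $S\subseteq\mathcal T$ *exposes* letter $i$ if
$$\dim\Big(O_i\cap\sum_{t\in S}U_t\Big)>k/2 .$$
The spaces $O_i$ are independent, so $S$ exposes at most $4m|S|$ letters. Hence
$$\sum_i\Pr\{S_p\text{ exposes }i\}\le4m^2pn.\tag{4}$$

Define
$$\mathcal D_i=\Big\{S:\ \Pr\{S\cup S_{1/b}\text{ exposes }i\}\le\tfrac1{2N}\Big\}.$$
This family is closed under subsets. If $S\notin\mathcal D_i$, then $S$ together with $2N$ independent copies of $S_{1/b}$ exposes $i$ with probability at least $1/2$. The union of $S_{2/N}$ and these copies is distributed as $S_p$ for some $p\le4/N$. So (4) gives
$$\sum_i\Pr\{S_{2/N}\notin\mathcal D_i\}\le\frac{32m^2n}{N}=\frac n{4m}.$$
Thus all but $n/(2m)$ letters satisfy $\Pr\{S_{2/N}\in\mathcal D_i\}\ge1/2$. For these letters, Lemma 3 and Markov's inequality give
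$$\Pr\{\mathrm{dist}(S_{1/N},\mathcal D_i)>N\}\le2^{-N}.$$

Now assign each window independently and uniformly to one of $N$ classes $\mathcal T_1,\dots,\mathcal T_N$. Each class is distributed as $S_{1/N}$, and $N2^{-N}\le1/(2m)$. So we can fix an assignment under which all but $n/m$ letters are *good*, meaning that there is a set $Y_i$ with
$$|Y_i|\le b,\qquad \mathcal T_c\setminus Y_i\in\mathcal D_i\quad\text{for every }c\in[N].\tag{5}$$
A single window of letter $i$ exposes $i$. Therefore $Y_i$ contains all windows of $i$.

Discard the windows of letters that are not good, and the windows that belong to more than $b$ of the sets $Y_i$. At most $2n$ windows are discarded. Let $\mathcal T'$ be the set of remaining windows and put $Y_i'=Y_i\cap\mathcal T'$. Let $\mathcal G$ be the graph on $\mathcal T'$ that joins two windows when they lie in a common $Y_i'$. It has at most $mb^2n$ edges, and it does not depend on $x$.

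### C. Hashing

Let $\mathcal G_x$ be the spanning subgraph of $\mathcal G$ formed by the edges $tt'$ with $T_tx=T_{t'}x$. For a linear map $g:\mathbb W\to\mathbb F_2^s$, call an edge *false at $x$* if $T_tx\ne T_{t'}x$ but $g(T_tx)=g(T_{t'}x)$.

For a uniformly random $g$, the expected number of false edges at any $x$ is at most $mb^2n2^{-s}\le n/4$. So we can fix $g$ such that at least three quarters of the points of $E_0$ have at most $n$ false edges.

Put $\sigma(x)=(g(T_tx))_{t\in\mathcal T'}$. For each value $\sigma$, consider the spanning subgraph formed by the edges of $\mathcal G$ with $\sigma_t=\sigma_{t'}$. Let $J_\sigma$ contain one vertex from each of its components. This set has two properties:

- members of $J_\sigma$ that are adjacent in $\mathcal G$ have different values $\sigma_t$;
- if $x$ has at most $n$ false edges, then $\mathcal G_x$ has at most $|J_{\sigma(x)}|+n$ components.

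### D. Correlation bound

We claim that, for uniform $x$, every $\sigma$ and every $I\subseteq J_\sigma$ with $|I|>n$,
$$\Big|\mathbb E\Big[\mathbb 1\{\sigma(x)=\sigma\}\prod_{t\in I}(-1)^{\varphi(T_tx)+h_t(x)}\Big]\Big|\le2^{-\Lambda n}.\tag{6}$$

*1) Selection of letters.* The set $I$ contains windows of more than $n/m$ letters, all of them good. For each such letter $i$ choose one of its windows $t_i\in I$. Then $t_i\in Y_i'$. Each $Y_i'$ meets at most $b^2$ other sets $Y_j'$. We can therefore keep at least $n/(m(b^2+1))$ of these letters whose sets $Y_i'$ are pairwise disjoint.

Draw $S=S_{1/b}$ and put
$$Q_{i,c}=(\mathcal T_c\setminus Y_i)\cup(S\setminus Y_i').$$
Let $\mathcal Z$ consist of the kept letters $i$ for which $Y_i'\subseteq S$ and none of $Q_{i,1},\dots,Q_{i,N}$ exposes $i$. The first condition has probability at least $b^{-b}$. The second has probability at least $1/2$ by (5). They depend on disjoint parts of $S$, so they are independent. We can thus fix $S$ with $|\mathcal Z|\ge\zeta n$.

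*2) Selection of directions.* Let $i\in\mathcal Z$. Consider the subspace of $\mathbb F_2^{kn}$ annihilated by $U_t$ for all $t\in Q_{i,c}$. Since $Q_{i,c}$ does not expose $i$, the projection of this subspace on $x_i$ has dimension at least $k/2\ge N\kappa$. Successively for $c=1,\dots,N$, choose a $\kappa$-dimensional subspace $G_{i,c}$ of it, in such a way that the map
$$G_{i,1}\times\dots\times G_{i,N}\to\mathbb F_2^k,\qquad(\xi_{i,c})_c\mapsto\Big(\sum_c\xi_{i,c}\Big)_i\tag{7}$$
is injective.

*3) Factorization.* Write $x=x^0+\sum_{i\in\mathcal Z}\sum_c\xi_{i,c}$, where $x^0$ is uniform and the $\xi_{i,c}\in G_{i,c}$ are independent and uniform. Then $x$ is uniform. Fix $x^0$ and put $\xi_c=(\xi_{i,c})_{i\in\mathcal Z}$. The quantity averaged in (6) equals
$$\prod_{t\in I}(-1)^{h_t(x)}\prod_{t\in\mathcal T'}f_t(T_tx),\qquad f_t(W)=\mathbb 1\{g(W)=\sigma_t\}\,(-1)^{\mathbb 1\{t\in I\}\varphi(W)}.$$
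Its factors are of three kinds.

- Suppose $t\in Y_i'$ with $i\in\mathcal Z$. Then $t\in Q_{j,c}$ for every $j\in\mathcal Z\setminus\{i\}$ and every $c$. So $T_tx$ depends only on $\xi_{i,1},\dots,\xi_{i,N}$. Let $F_i$ be the product of the factors $f_t(T_tx)$ over $t\in Y_i'$.
- Suppose $t\in\mathcal T'\cap\mathcal T_c$ lies in no $Y_i'$ with $i\in\mathcal Z$. Then $t\in Q_{j,c}$ for every $j\in\mathcal Z$. So $T_tx$ does not depend on $\xi_c$.
- Each $(-1)^{h_t(x)}$ is a product of signs that each depend on at most one $\xi_c$, because $h_t$ is affine.

The factors of the last two kinds can be grouped into functions $\Phi_c$ as in Lemma 4. The average is therefore at most $\prod_{i\in\mathcal Z}\|F_i\|_\square$ in absolute value.

Each $F_i$ has the form in Lemma 5, with $t_i$ in the role of $j=1$. Its map $A_1$ is injective by (7), since $T_{t_i}x$ contains $x_i$. Any other $t\in I\cap Y_i'$ is a member of $J_\sigma$ adjacent to $t_i$, so $\sigma_t\ne\sigma_{t_i}$. Hence the product is at most $\eta^{\zeta n}=2^{-\Lambda n}$. Averaging over $x^0$ proves (6).

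### E. Counting

Let $\sigma$ be such that $J=J_\sigma$ has $|J|\ge8(C_1+2)n$. Then
$$\begin{aligned}
\Pr\{x\in E_0,\ \sigma(x)=\sigma\}&\overset{(a)}{\le}2^{-|J|}\sum_{I\subseteq J}\mathbb E\Big[\mathbb 1\{\sigma(x)=\sigma\}\prod_{t\in I}(-1)^{\varphi(T_tx)+h_t(x)}\Big]\\
&\overset{(b)}{\le}e^{-|J|/8}\Pr\{\sigma(x)=\sigma\}+2^{-\Lambda n},
\end{aligned}$$
where

- step (a) expands the indicator that $\varphi(T_tx)=h_t(x)$ for all $t\in J$;
- step (b) uses (6) for $|I|>n$, and Hoeffding's inequality to bound the fraction of subsets with $|I|\le n\le|J|/4$.

There are at most $2^{msn}$ values of $\sigma$. Summing over those under consideration gives at most $2\cdot2^{-(C_1+2)n}$, which is less than a quarter of the density of $E_0$.

Combining this with Appendix B-C, at least half of the points $x\in E_0$ are such that $\mathcal G_x$ has at most $(8C_1+17)n$ components. The graph $\mathcal G$ has at most $2^{mb^2n}$ spanning subgraphs. So one such subgraph equals $\mathcal G_x$ throughout a set $E_1\subseteq E_0$ of density at least $2^{-(C_1+1+mb^2)n}\ge2^{-kn/4}$.

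On $E_1$, windows in the same component define the same function. The discarded windows add at most $2n$ further functions. This proves Theorem 5. ∎

## Appendix C. Proof of Theorem 1

### A. Choice of the instance

Compute the test and $\delta$ from Lemma 1, and then $r$ and $q$. Choose the remaining parameters in this order.

1. Put $\Delta=1-2D$ and $\theta=\Delta/4$. Choose a rational $\gamma\in(0,1/2)$ with $H_2(\gamma)<\theta^2/2$.
2. Put $C_1=\lceil c_0(C+1)/\gamma\rceil$ and $\lambda=\delta/(4|B_r|)$.
3. Choose a multiple $L$ of $r$ such that
$$(1+\lambda)^{L/r}>2(8C_1+19).\tag{8}$$
4. Obtain $k$ and $\varphi$ from Theorem 5, with $m=|B_L|$ and $k_0\ge\max\{16(C+2)/\Delta,\ 4q|B_{2L}|\}$.

The output is the instance (2)–(3).

### B. Encoding and decoding when the machine halts

Take an action on $\Omega$ with all points accepted. Join $\omega$ to $\omega u$ whenever $u\in\mathcal U$ and $\omega u\ne\omega$. This graph has degree at most $2|\mathcal U|$, so it has a proper coloring $\chi:\Omega\to\mathbb F_2^q$. For $u\in\mathcal U$, we then have $\chi(\omega u)=\chi(\omega)$ if and only if $\omega u=\omega$.

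Index the letters of a block by $\Omega$ and define
$$P_\omega(w)=(\chi(\omega w),\,x_{\omega w}),\qquad h_\omega(w)=\varphi(P_{\omega w}[e,L]).$$
Since $P_\omega[w,L]=P_{\omega w}[e,L]$, the certificate $a_\omega=(P_\omega,h_\omega)$ satisfies (L2) and (L3). It satisfies (L1) because $\omega w$ is accepted. Its root is $x_\omega$.

*Encoding at node 1.* Node 1 broadcasts the bit $\varphi(P_\omega[e,L])$ for every $\omega$. After this, $a_\omega=A_\omega x+c_\omega$, where $A_\omega$ is a fixed linear map and the vector $c_\omega$ is known to all nodes.

*Encoding at nodes 2 and 3.* For every $\omega$, node 2 sends $\langle v_\omega,A_\omega y+c_\omega\rangle$ and node 3 sends $\langle v_\omega,A_\omega(x+y)\rangle$.

*Reconstruction.* The sum of these two bits is $\beta_\omega=\langle v_\omega,a_\omega\rangle$. Node 1 outputs $(a_\omega,\beta_\omega,\Psi_\omega(x_\omega))$, which has zero distortion.

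Each node has sent one bit per letter. Concatenating blocks proves assertion 1).

### C. From an interactive code to affine certificates

Suppose now that the machine does not halt and that $R_\infty(D)<C$. Then for all large $n$ there is a code with at most $2^{Cn}$ transcripts and distortion at most $D+\Delta/8$. Let $(a_i,\beta_i,\tau_i)$ be its output at letter $i$.

*1) The root is usually correct.* Call letter $i$ *forged* if $\mathrm{root}(a_i)\ne x_i$ and $\tau_i=\Psi_i(\mathrm{root}(a_i))$. Fix $X_1^n$ and a value $\pi$. The output that node 1 would produce from $(X_1^n,\pi)$ is then fixed. Under the law of the tables given $X_1^n$, its letters are forged independently, each with probability at most $2^{-k}$.

A union bound over $\pi$ and over sets of letters shows that at least $\Delta n/16$ letters are forged with probability at most
$$2^{Cn}\,2^n\,2^{-k\Delta n/16}\le2^{-n}.$$
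For large $n$, the expected fraction of forged letters is thus at most $\Delta/8$.

*2) A large correlation.* Put $Z_i=(-1)^{\beta_i+\langle V_i,a_i\rangle}$ if $a_i$ is legal with root $x_i$, and $Z_i=0$ otherwise. A letter that has zero distortion and is not forged has $Z_i=1$. Hence
$$\frac1n\sum_i\mathbb EZ_i\ge1-2(D+\Delta/4)=2\theta .$$
Using Jensen's inequality and the bound $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$, we obtain
$$\sum_{I\subseteq[n]}\theta^{|I|}\,\mathbb E\prod_{i\in I}Z_i=\mathbb E\prod_i(1+\theta Z_i)\ge e^{\theta^2n}.$$
The sets with $|I|\le\gamma n$ contribute at most $2^{H_2(\gamma)n}\le2^{\theta^2n/2}$. For large $n$, some $I$ with $|I|>\gamma n$ therefore has $\mathbb E\prod_{i\in I}Z_i\ge2^{-n}$. Some transcript $\pi$ then satisfies
$$\mathbb E\Big[\mathbb 1\{\Pi=\pi\}\prod_{i\in I}Z_i\Big]\ge2^{-(C+1)n}.\tag{9}$$

*3) Linearization.* Fix the tables $\Psi^n$ and all source letters outside $I$ so that (9) holds conditionally. From now on write $n$ for $|I|$, which we may assume is at least 2, and index $I$ by $[n]$. The right side of (9) is at least $2^{-(C+1)n/\gamma}$ in this new notation.

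With $\pi$ and these values fixed, the outputs $a_i$ and $\beta_i$ are functions of $x\in\mathbb F_2^{kn}$ alone. By (1), the left side of (9) has the form in Lemma 2, with $a=(a_i)_i$ and
$$f(x)=f_1(x)\prod_i(-1)^{\beta_i(x)}\,\mathbb 1\{a_i(x)\text{ is legal with root }x_i\}.$$
The lemma gives affine maps $x\mapsto(P_i(x),h_i(x))$ and a set $E_0$ of density at least $2^{-C_1n}$. On $E_0$, each $(P_i(x),h_i(x))$ is legal with root $x_i$. Redefine the root of $P_i(x)$ to be $x_i$ for every $x$. The maps remain affine and are unchanged on $E_0$.

### D. Counting patterns

For $t=(i,w)\in[n]\times B_L$, put $T_tx=P_i(x)[w,L]$ and $h_t(x)=h_i(x)(w)$. This window contains $x_i$ at position $w^{-1}$. By (L3), the hypotheses of Theorem 5 hold. Let $E_1$ be the set it provides.

The colors of all the pictures consist of $q|B_{2L}|n\le kn/4$ bits. So they are constant on some $E_2\subseteq E_1$ of density at least $2^{-kn/2}$. From now on we regard each pattern $P_i[w,j]$ as a *function on $E_2$*, and equality of patterns means equality of these functions. For $0\le j',j\le L$, define
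$$\mathcal N(j',j)=\{P_i[w,j]:i\in[n],\ w\in B_{j'}\},\qquad\nu(j)=|\mathcal N(j,j)|.$$

The functions in $\mathcal N(0,0)$ determine $x\in E_2$, and each takes at most $2^k$ values. Hence $2^{kn/2}\le|E_2|\le2^{k\nu(0)}$. Together with Theorem 5, this gives
$$\nu(0)\ge n/2,\qquad\nu(L)\le(8C_1+19)n .$$
By (8), there is $j\in\{0,r,\dots,L-r\}$ with
$$\nu(j+r)\le(1+\lambda)\nu(j).\tag{10}$$

### E. Construction of a finite action

Put $\Omega=\mathcal N(j+r,j)$ and $\tilde\Omega=\mathcal N(j+r,j+r)$. Restriction to radius $j$ maps $\tilde\Omega$ onto $\Omega$, and $\Omega$ contains $\mathcal N(j,j)$. By (10),
$$\nu(j)\le|\Omega|\le|\tilde\Omega|\le(1+\lambda)\nu(j).$$
Call an element of $\Omega$ *rigid* if it has exactly one preimage in $\tilde\Omega$. The non-rigid elements have altogether at most $2(|\tilde\Omega|-|\Omega|)\le2\lambda\nu(j)$ preimages.

*1) The permutations.* For a generator $z\in\mathcal S$, consider all pairs
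$$\big(P_i[w,j],\ P_i[wz,j]\big),\qquad w,wz\in B_{j+r},$$
in which both members are rigid. The first member determines its preimage $P_i[w,j+r]$, which contains the second member as the subpattern centered at $z$. In the same way, the second member determines the first. These pairs therefore form a partial bijection of $\Omega$. Extend it arbitrarily to a permutation. Since $\Gamma$ is free, these permutations define a right action on $\Omega$.

*2) Inner points.* Call $\omega\in\mathcal N(j,j)$ *inner* if $\omega=P_i[w,j]$ for some $i$ and some $w\in B_j$ such that $P_i[ww',j]$ is rigid for every $w'\in B_r$.

Suppose $\omega=P_i[w,j]$, with $w\in B_j$, is not inner. Then $P_i[ww',j]$ is non-rigid for some $w'\in B_r$, and $\omega$ is the subpattern centered at $w'^{-1}$ of the preimage $P_i[ww',j+r]$. So at most $2\lambda|B_r|\nu(j)$ elements of $\mathcal N(j,j)$ are not inner.

*3) Inner points are accepted.* Let $\omega=P_i[w,j]$ be inner, with $i,w$ as in the definition. Induction on the length of $w'$ shows that $\omega w'=P_i[ww',j]$ for all $w'\in B_r$.

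Let $u\in\mathcal U$. If $\omega u=\omega$, then $P_i(wu)$ and $P_i(w)$ have the same color. Conversely, suppose these colors agree. They are constant on $E_2$, and $wu\in B_{j+r}\subseteq B_L$. So (L2) gives $P_i[wu,j]=P_i[w,j]$ throughout $E_2$, that is, $\omega u=\omega$. Therefore
$$\{u\in\mathcal U:\omega u=\omega\}=\mathcal U_{P_i}(w),$$
and this set belongs to $\mathcal A$ by (L1).

The number of points of $\Omega$ that are not accepted is thus at most
$$\lambda\nu(j)+2\lambda|B_r|\nu(j)\le3\lambda|B_r|\,|\Omega|<\delta|\Omega| .$$
This contradicts Lemma 1, because the machine does not halt. Hence $R_\infty(D)\ge C$, and Theorem 1 is proved. ∎
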